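\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amssymb,amsmath,bm}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\ez}{\hat{\bm z}}
\newcommand{\yy}{\langle y\rangle}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Symmetries and long-wave asymptotes of Kelvin-wave amplitudes of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how rotational symmetry restricts the resonant interaction of any number of Kelvin waves, $m$ of which are long, with wave numbers of order $\e$. If the numbers of incoming and outgoing long waves differ by $c$, the amplitude at generic wave numbers is $O(\e^{m+|c|})$ up to logarithms. For $c=0$ the linear asymptote, of order $\e^m$, survives. We express it through the stretching of the vortex line and show that it is present at every even order from six on, for every smooth isotropic core.
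\end{abstract}

\maketitle

\section*{Introduction}

At zero temperature, energy is carried to small scales of a quantized vortex by Kelvin waves (KWs). In weak turbulence theory \cite{ZLF} this transfer is governed by the resonant $N$-wave amplitudes $\W_N$, of which the first nontrivial one is $\W_6$. Local transfer gives the Kozik--Svistunov wave-action spectrum $k^{-17/5}$ \cite{KS04}. Laurie \emph{et al.} \cite{LLNR} found instead that $\W_6$ is linear in each small wave number. Two long waves on the same side of the collision then dominate, and the L'vov--Nazarenko (LN) spectrum $k^{-11/3}$ results \cite{LN}.

Kozik and Svistunov objected that short waves can feel the curvature of long waves, but not their slope \cite{KS10}. Lebedev and L'vov showed that rotational symmetry does not forbid linear terms in the vertices of the Hamiltonian \cite{LL}. Whether such terms survive in resonant amplitudes remained in dispute \cite{Comment,Reply,Sonin}.

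For $N=6$ the question was settled recently in Ref.~\cite{KS26}, the closest earlier work. The term found in Ref.~\cite{LLNR} is produced by an anisotropic cutoff. With an isotropic core it disappears, and the six-wave collision integral converges. That paper also notes that $\W_6$ is of fourth order in the small wave numbers when four waves are long.

This leaves the higher orders open. For the spectrum $k^{-17/5}$ the mean square slope is dominated by the longest waves, and it need not be small. Adding long waves to a process therefore need not weaken it. We treat all $N\ge 6$, with no expansion in the inverse logarithm of the core size.

Let a set $S$ of $m$ waves have wave numbers $q_j\sim\e$, while the other $n=N-m$ waves have wave numbers $k_j$ of order one. Put $\sigma_j=+1$ for incoming and $\sigma_j=-1$ for outgoing waves, and let $c=\sum_{j\in S}\sigma_j$. We call the asymptote \emph{linear} if it has the order $\e^m$ of the product of all $q_j$, up to powers of $\Lambda\simeq\ln(1/\e)$. For wave numbers that are generic in the sense of Sec.~II, we prove the following.
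\begin{itemize}
\item
Each unit of wave action passed between long and short waves costs one more power of $\e$:
\begin{equation}\label{R1}
\W_N=O\big(\e^{\,m+|c|}\Lambda^{\lfloor |c|/2\rfloor}\big)\,.
\end{equation}
A single long wave thus gives $O(q^2)$ for every $N$. The LN channel, $|c|=2$, is smaller than the linear asymptote by $\e^2\Lambda$, however many long waves take part.

\item
For $c=0$ and $n>2$ the linear asymptote factorizes:
\begin{equation}\label{R2}
\W_N=\W_n\sum_{\{C\}}\ \prod_{C}\Big(-\frac{\beta\,U_C}{p_C}\Big)+O(\e^{m+1}\Lambda)\,,
\qquad
\beta=\sum_{\rm short}\frac{\sigma_jk_j}{\omega'(k_j)}\,.
\end{equation}
The sum runs over partitions of $S$ into groups $C$ with equally many incoming and outgoing waves. Here $\W_n$ is the amplitude of the short waves alone, $\omega$ is the KW frequency, and $p_C=\sum_{C}\sigma_jq_j$. The $U_C$ are Fourier coefficients of the velocity $U$ of the fluid relative to the arc length $s$ of the line that carries only the long waves. Thus $\p_sU$ is its stretching rate.

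\item
For $n=2$ the short wave is coupled to the length of that line:
\begin{equation}\label{R3}
\W_N=-k\,\omega'(k)\,\LL_S+O(\e^{m+1}\Lambda)\,,
\end{equation}
where $\LL_S$ is the Fourier coefficient of $ds/dz$ that contains all the long waves.

\item
The leading terms do not vanish identically. For every core kernel and every even $N\ge8$, the amplitude with one incoming and one outgoing long wave is exactly of order $\e^2$ at suitable generic wave numbers. Counting two curvatures would give $\e^4$.
\end{itemize}

We describe short waves in a frame attached to the long ones, an idea taken from Refs.~\cite{LL,KS10}. The objection to this frame has been that its variables are not those of the kinetic equation \cite{Reply}. We remove it by using the multi-wave solutions known in field theory as perturbiners \cite{RS}. The summation leading to \Eq{R2} follows Weinberg's treatment of soft photons \cite{Weinberg}. Factorization for two soft particles is known for relativistic branes \cite{CHY}.

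\section*{I.~Rotational symmetry and bare vertices}

We begin with the bare vertices, whose linear terms are fixed by the symmetry. Let the line $\bm r(z)$ have displacement $w=x+iy$. In units where the circulation is $4\pi$, its Hamiltonian \cite{Svistunov} with a smoothed core is
\begin{equation}\label{ham}
H=\iint G\big(|\bm r_1-\bm r_2|^2\big)\,d\bm r_1\cdot d\bm r_2\,.
\end{equation}
We allow any kernel $G$ that is smooth on $[0,\infty)$ and such that, for every $l\ge0$, the $l$th derivative of $G(X)-X^{-1/2}$ is $O(X^{-3/2-l})$ at large $X$. This includes the kernel $(X+a^2)^{-1/2}$ of Refs.~\cite{LL,KS26}. The kernel is held fixed as $\e\to0$.

Write $a_\perp=a_1+ia_2$ for any vector, so that $(\bm a\times\bm b)_\perp=i(a_3b_\perp-b_3a_\perp)$. The equation of motion is
\begin{equation}\label{eom}
i\,\p_tw=\frac{\delta H}{\delta w^*}\equiv F=(\bm r'\times\bm v)_\perp\,,\qquad
\bm v=\int\bm K(\bm r-\bm r_2)\times d\bm r_2\,,\qquad
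\bm K(\bm d)=2G'(\bm d^2)\,\bm d\,.
\end{equation}
The bare vertex $V_N$ is the coefficient in $F$ of a product of $N-1$ distinct plane waves. It enters $H$ with the factor $[(N/2)!]^{-2}$. In particular $V_2=\omega$, and we write $V_4=T$.

Let $G_l(k)=\int G^{(l)}(y^2)e^{iky}dy$. The quadratic part of $H$ gives $\omega=k^2G_0(k)+2G_1(0)-2G_1(k)$, and integration by parts gives $G_{l+1}'=kG_l/2$. The function $G(y^2)$ differs from $(1+y^2)^{-1/2}$ by $O(|y|^{-3})$. Hence at small $k$ we have $G_0=2\Lambda_k+1+O(k^2\Lambda_k)$ and $kG_0'\to-2$, where $\Lambda_k=\ln(1/|k|a_*)$ and $a_*$ depends on the core. It follows that
\begin{equation}\label{small}
\begin{gathered}
G_1=G_1(0)+\tfrac12k^2(\Lambda_k+1)+O(k^4\Lambda_k)\,,\\
G_2=G_2(0)+\tfrac14G_1(0)k^2+\tfrac1{16}k^4\big(\Lambda_k+\tfrac54\big)+O(k^6\Lambda_k)\,,\\
\omega=k^2\Lambda_k+O(k^4\Lambda_k)\,,\qquad \omega'=k\,[\,2\Lambda_k-1+o(1)\,]\,.
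\end{gathered}
\end{equation}
From now on $\Lambda=\Lambda_\e$. For any wave, long or short, $p_j$ denotes its wave number multiplied by $\sigma_j$.

Tilt the line by a small complex angle $\theta$ \cite{KS10}, and keep the terms proportional to $\theta$ rather than $\theta^*$. The quantity $\bm r'\times\bm v$ is a vector density orthogonal to $\bm r'$, so
\begin{equation}\label{tilt}
\delta w=\theta\big(z+\tfrac12w^*w'\big)\,,\qquad
\delta w^*=\tfrac12\theta\,w^*w^{*\prime}\,,\qquad
\delta F=\tfrac12\theta\,\big(w^*F'-w'F^*\big)\,.
\end{equation}
The term $z$ is the limit of $(e^{iqz}-1)/iq$. The constant in this expression does not affect $F$, and the limit can be taken under the integral in \Eq{eom} by dominated convergence. Equating the variation of $F[w,w^*]$ to the last of Eqs.~(\ref{tilt}) for a product of plane waves, we get for an incoming wave $q$
\begin{equation}\label{ward}
V_N=\frac q2\sum_{b\ {\rm outgoing}}\ \sum_{j\ne b}p_j\,V_{N-2}^{(bj)}+o(q)\,.
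\end{equation}
Here $b$ and $j$ label the other $N-1$ waves. In $V^{(bj)}_{N-2}$ the wave $b$ is deleted and $p_j$ is replaced by $p_j+p_b$. For example,
\[
T(q,k_2|k_3,k_4)=\tfrac12\,qk_2\,(\omega_3+\omega_4-\omega_2)+o(q)\,.
\]
The linear terms permitted by Ref.~\cite{LL} are therefore compulsory in the bare vertices. Their fate in resonant amplitudes depends on cancellations between different vertices.

\section*{II.~Resonant amplitudes}

Here we define $\W_N$ and show that it can be computed in any parametrization of the line. Take $N$ waves with $\sum\sigma_j=\sum p_j=\sum\sigma_j\omega_j=0$. Label one outgoing wave by $0$, and call the set of the others $J$. For any set $I$ of waves put
\[
\sigma_I=\sum_I\sigma_j\,,\quad p_I=\sum_Ip_j\,,\quad \Omega_I=\sum_I\sigma_j\omega_j\,,\quad
e_I(z,t)=e^{ip_Iz-i\Omega_It}\,.
\]
We call $I$ \emph{neutral} if $\sigma_I=0$.

To keep only terms linear in each wave, give the waves commuting amplitudes $\eta_j$ with $\eta_j^2=0$, and let $\eta_I=\prod_I\eta_j$. All Taylor expansions in these amplitudes are finite. The coefficient of $\eta_Ie_I$ in a quantity $f$ is denoted by $f_I$. Treat $w$ and $w^*$ as independent and set
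\[
w=\sum_{\sigma_I=1}\eta_Iw_Ie_I\,,\qquad w^*=\sum_{\sigma_I=-1}\eta_Iw_Ie_I\,,\qquad w_{\{j\}}=1\,.
\]
Equation~(\ref{eom}) and its conjugate become the recursion
\begin{equation}\label{rec}
D_Iw_I=\mathcal N_I\,,\qquad D_I=\sigma_I\Omega_I-\omega(p_I)\,.
\end{equation}
The nonlinear part $\mathcal N_I$ involves only proper subsets of $I$. At the last step $D_J=0$, and the resonant amplitude is
\[
\W_N=\mathcal N_J\,.
\]
This is the sum of all tree diagrams with vertices $V$ and propagators $1/D_I$. In particular $\W_6=V_6+\sum TT/D$ is the amplitude of the six-wave kinetic equation. The sum does not depend on the choice of the wave $0$. It is also unchanged when incoming and outgoing waves are exchanged, so we may take the wave $0$ to be short.

Now consider a moving curve $\bm X(s,t)=s\ez+\sum\eta_I\bm X_Ie_I(s,t)$ with the same first-order terms. We require that the substitution $\eta_j\to e^{i\sigma_j\phi}\eta_j$ act on it as a rotation about $\ez$. All constructions below have this property. Suppose that the residual
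\begin{equation}\label{defect}
\bm E=\p_s\bm X\times(\p_t\bm X-\bm v)
\end{equation}
is proportional to $\eta_J$. Suppose also that $D_I\ne0$ for all $I\subsetneq J$ with $\sigma_I=\pm1$ and $|I|\ge3$. Then
\begin{equation}\label{equiv}
E_\perp=-\W_N\,\eta_Je_J\,.
\end{equation}

To see this, pass to the parameter $z=X_3(s,t)$ by a finite Taylor expansion. The integrand of $\bm v$ changes by a total derivative of decaying terms, and $\bm E$ is multiplied by $\p s/\p z$. This leaves $\bm E$ unchanged, because $\eta_j\eta_J=0$ for every $j$. In the new parameter $E_\perp=i\p_tw-F$. Hence \Eq{rec} holds for $I\ne J$ and determines these $w_I$ uniquely. The coefficient of $\eta_J$ is $D_Jw_J-\mathcal N_J=-\W_N$, as claimed. The change of variables does not have to be canonical.

It remains to specify the limit in Eqs.~(\ref{R1})--(\ref{R3}). We take $N\ge6$, $m\ge1$, $n\ge2$, and exactly resonant sets with $q_j/\e\to\hat q_j\ne0$ and $k_j=k_j^0+O(\e)$. The quantities $\W_n$ and $\beta$ are evaluated at $k_j^0$. The word \emph{generic} means the following.
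\begin{itemize}
\item[(a)] In the limit, $k_j$, $\omega(k_j)$ and $\omega'(k_j)$ are nonzero. Every set $I$ of short waves with $2\le|I|\le n-2$ has $p_I\ne0$ and $|\Omega_I|\ne|\omega(p_I)|$.
\item[(b)] Every nonempty neutral $C\subset S$ has $\sum_C\sigma_j\hat q_j\ne0$, except $C=S$ when $n=2$. Every $C\subset S$ with $\sigma_C=\pm1$ and $|C|\ge3$ has $\sigma_C\sum_C\sigma_j\hat q_j^2\ne(\sum_C\sigma_j\hat q_j)^2$.
\end{itemize}
For $n=2$ the resonance conditions force $c=0$ and $\Omega_S=\omega(k+p_S)-\omega(k)$, where $k$ is the incoming short wave. Then $p_S=O(\e^2\Lambda)$. Condition (b), applied to $S$ with one wave removed, gives $\sum_S\sigma_j\hat q_j^2\ne0$. Thus $p_S\ne0$ for small $\e$.

\section*{III.~Long waves and line stretching}

We first solve \Eq{rec} for the long waves alone. In Secs.~III--V their amplitudes are $\eta_j/\e$, so that their slopes are of order one. This divides $\W_N$ by $\e^m$. Call $f=\sum_{C\subset S}\eta_Cf_Ce_C$ \emph{slow} if all $f_C$ are $O(1)$. A space derivative of a slow function is $O(\e)$, and a time derivative is $O(\e^2\Lambda)$. All estimates refer to coefficients. We put
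\[
\yy=\sqrt{1+y^2}\,,\qquad \lambda=\min(1,\e\yy)\,.
\]

The slope $w'$ is slow, as follows by induction on $|C|$. If the terms already found have a slow slope, then $\Delta\bm r=\bm r(z+y)-\bm r(z)$ satisfies
\[
G'(\Delta\bm r^2)=O(\yy^{-3})\,,\qquad \Delta\bm r\times\bm r'(z+y)=O(\yy\lambda)\,.
\]
Hence $\bm v$ and $\mathcal N_C$ are bounded by a multiple of $\int\yy^{-2}\lambda\,dy=O(\e\Lambda)$. By (b) and \Eq{small}, $|D_C|$ is at least a constant times $\e^2\Lambda$. So $w_C=O(1/\e)$, which completes the induction.

Define the length element and the arc length by
\begin{equation}\label{arc}
\LL=\sqrt{1+w'w^{*\prime}}\,,\qquad s=z+\sum_{C\ne\emptyset}\frac{\LL_C}{ip_C}\,\eta_Ce_C\,.
\end{equation}
Only neutral sets occur in the sum. By (b) its coefficients are $O(1/\e)$, so slow functions of $z$ are slow functions of $s$. The exceptional term $C=S$ for $n=2$ does no harm. In a Taylor expansion it multiplies a derivative of a slow function, and it is annihilated by every term of that derivative.

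Next we construct a frame that does not twist about the tangent $\bm\tau=\p_s\bm r$, as in Ref.~\cite{Hasimoto}. The shortest rotation taking $\ez$ to $\bm\tau$ is slow. Its rate of twist is $O(\e)$ and contains only nonempty neutral sets. By (b) the integral of this rate over $s$ is a slow angle. Rotating back through that angle gives a slow orthogonal matrix $R$ with $R\ez=\bm\tau$ and
\begin{equation}\label{AB}
A=R^T\p_sR=O(\e)\,,\qquad B=R^T\p_tR=O(\e^2\Lambda)\,.
\end{equation}
The matrix $A$ only connects $\ez$ with the transverse plane, so $A_C=0$ unless $\sigma_C=\pm1$. For $n=2$ we omit the term $C=S$ of the angle, which leaves an extra term $A_S=O(\e)$.

Seen from the point $s$, the line is described by
\begin{equation}\label{Mrho}
M(s,y)=R^T(s)R(s+y)\,,\qquad
\bm\rho(s,y)=R^T(s)\,[\bm r(s+y)-\bm r(s)]=\int_0^yM(s,y')\,\ez\,dy'\,.
\end{equation}
Each $M_C$ is a finite sum of exponentials of $i\e y$ with bounded coefficients and bounded frequencies. Iterating $\p_yM=MA(s+y)$ from $M(s,0)=1$ shows that $M_C$ vanishes at $y=0$ at least to the order
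\[
h(C)=\begin{cases}
|\sigma_C|\,,&\sigma_C\ne0\,,\\
2\,,&\sigma_C=0,\ C\ne\emptyset\,,\\
0\,,&C=\emptyset\,.
\end{cases}
\]
Indeed, at least $h(C)$ factors $A$ are needed to make up the set $C$. For $n=2$ we put $h(S)=1$ instead. In both cases $h(C\cup C')\le h(C)+h(C')$ for disjoint sets.

Say that $f(y)$ has \emph{type} $(\mu,h)$ if, for every $l\ge0$,
\begin{equation}\label{type}
\p_y^lf=O\big(\yy^\mu\lambda^h(\e+\yy^{-1})^l\big)\,.
\end{equation}
Types add under multiplication. Treating $\e\yy\le1$ and $\e\yy\ge1$ separately, one sees that $M_C$ and $\p_yM_C$ have type $(0,h(C))$, and that $\bm\rho_C$ has type $(1,h(C))$.

Finally, the equation of motion says that $\p_t\bm r-\bm v$ is tangent to the line. This defines $U(s,t)$:
\begin{equation}\label{U}
\p_t\bm r\big|_s=\bm v-U\bm\tau\,,\qquad\text{or equivalently}\qquad U=\p_ts\big|_z+v_3\LL\,.
\end{equation}
Only nonempty neutral sets occur in $U$. Since $\bm\tau\cdot\p_t\bm\tau=0$,
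\begin{equation}\label{stretch}
\p_sU=\bm\tau\cdot\p_s\bm v=4\int G''(\bm\rho^2)\,\rho_3\,(\bm\rho\times\p_y\bm\rho)_3\,dy\,.
\end{equation}
The transverse part of $\bm\rho$ starts at order $\e y^2$, and its leading term drops out of the cross product. Therefore $(\bm\rho\times\p_y\bm\rho)_3=O(\yy\lambda^3)$. The integral is bounded by a multiple of $\int\yy^{-3}\lambda^3dy=O(\e^2)$. By (b),
\begin{equation}\label{Usize}
U_C=O(\e)\,,
\end{equation}
except for $C=S$ when $n=2$. In that case we use the second of Eqs.~(\ref{U}), together with $\bm v=O(\e\Lambda)$ and the resonance condition:
\begin{equation}\label{US}
U_S=-\frac{\Omega_S}{p_S}\,\LL_S+O(\e\Lambda)=-\omega'(k)\,\LL_S+O(\e\Lambda)\,.
\end{equation}
The change of argument from $z$ to $s$ involves only $U_C$ with $C\ne S$, and it is included in the error.

\section*{IV.~Long-scale behavior of local vertices}

Now we add the short waves and show that in the moving frame every vertex containing long waves is small. Write
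\[
\bm X=\bm r+R\bm u\,,\qquad \bm u=(u_1,u_2,0)\,,\qquad u=u_1+iu_2\,,
\]
where each term of $\bm u$ contains at least one short wave. By rotational invariance of the kernel, the fluid velocity at $\bm X(s)$, referred to the local frame, is
\begin{equation}\label{vloc}
\tilde{\bm v}=-\int\bm K(\bm d)\times\p_y\bm d\;dy\,,\qquad
\bm d=-\bm\rho+\bm u(s)-M\bm u(s+y)\,.
\end{equation}
Put $\bm Y=\tilde{\bm v}-\tilde{\bm v}|_{\bm u=0}-B\bm u$. Equations~(\ref{defect}) and (\ref{U}) give
\[
R^T\bm E=(\ez+\p_s\bm u+A\bm u)\times(\p_t\bm u-\bm Y-U\ez)\,.
\]
The transverse part vanishes when
\begin{equation}\label{ueq}
i\,\p_tu=iY_\perp-i\,(U+Y_3)\,\frac{\p_su+(A\bm u)_\perp}{1+(A\bm u)_3}
\end{equation}
and the conjugate equation hold. Without long waves this is \Eq{eom}.

We solve \Eq{ueq} by a recursion like (\ref{rec}), with the same denominators $D_I$, stopping short of $I=J$. The transverse part of $R^T\bm E$ is then proportional to $\eta_J$. Its third component is zero, because $\bm E\cdot\p_s\bm X=0$. The factors $R$ and $1+(A\bm u)_3$ do not change a multiple of $\eta_J$. By \Eq{equiv}, $\e^{-m}\W_N$ is therefore the sum of the tree diagrams of \Eq{ueq}. That the denominators are nonzero is checked in Sec.~V.

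A vertex of \Eq{ueq} has $\nu\ge1$ entering lines $u$ or $u^*$, and a set $C$ of long waves supplied by the coefficients. We claim that for $C\ne\emptyset$
\begin{subequations}\label{vert}
\begin{align}
&\text{every vertex is }O(\e)\,,\label{vA}\\
&\text{every vertex is }O(\e^{|\sigma_C|}\Lambda)\,,\label{vB}\\
&\text{a vertex with }\nu=1,\ \sigma_C=0\text{ on a line }I\text{ equals }\sigma_Ip_IU_C+O(\e^2\Lambda)\,.\label{vC}
\end{align}
\end{subequations}
The only exception is the vertex with $C=S$ for $n=2$, which equals $kU_S+O(\e)$.

To prove this, expand \Eq{vloc} about $\bm d=-y\ez$. The $l$th derivatives of $\bm K$ at that point have type $(-2-l,0)$. Each factor $\bm\rho_{C'}$, which raises $\mu$ by one, comes with one such derivative. Consider a term with $\nu\ge1$ lines and long waves $C\ne\emptyset$, and put $h=h(C)$. It has the form
\[
\int f(y)\,e^{iPy}dy\,,\qquad f\text{ of type }(-2,h)\,,
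\]
where $P$ is the sum of $p_I$ over the lines taken at the point $s+y$. There are two cases.

If at least one line is taken at $s+y$, then $P$ stays away from zero by (a). Integrate by parts $h$ times and use $\lambda(\e+\yy^{-1})\le2\e$. The result is $O(\e^h)$.

If all the lines are taken at $s$, then $P=0$. Each of them now comes with its own derivative of $\bm K$, so $f$ has type $(-2-\nu,h)$. Symmetry under rotations about $\ez$ gives $|\sigma_C|\le\nu+1$, because each line and each component of $\tilde{\bm v}$ carries at most one unit of $\sigma$. Thus $h\le\nu+1$, and
\[
\int\yy^{-2-\nu}\lambda^h\,dy=
\begin{cases}O(\e^h)\,,&h\le\nu\,,\\ O(\e^h\Lambda)\,,&h=\nu+1\,.\end{cases}
\]

The matrix $B$ is $O(\e^2\Lambda)$ and contains only sets with $|\sigma_C|\le1$. Hence the coefficients of $\bm Y$ are $O(\e^{h(C)}\Lambda)$, with no logarithm when $h(C)\le1$. In the last term of \Eq{ueq}, each factor $A$ is $O(\e)$ and changes $\sigma_C$ by at most one, while $U$ is $O(\e)$ and neutral. This proves Eqs.~(\ref{vA}) and (\ref{vB}). The part of \Eq{ueq} linear in the short waves consists of $-iU\p_su$ and the linear part of $iY_\perp$. This gives \Eq{vC} and the stated exception.

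Vertices with $C=\emptyset$ are those of the straight line. The same integration by parts shows that they are smooth in the wave numbers as long as the partial sums $P$ are nonzero.

\section*{V.~Long-scale behavior of resonant amplitudes}

Here we derive Eqs.~(\ref{R1})--(\ref{R3}). Small vertices can be compensated only by small denominators, so we locate these first.

By (a), $D_I$ has a nonzero limit when $I$ contains between $2$ and $n-2$ short waves. If $I$ contains a single short wave $j$, the limit is $(\sigma_I\sigma_j-1)\omega_j$. If it contains all the short waves of $J$, the limit is $(\sigma_I-1)\omega_0$. Small denominators therefore occur only for $I=\{j\}\cup C$ and for $I=J\setminus C$, with $C\subset S$ nonempty and neutral. Assign the second kind to the wave $j=0$. In both cases
\begin{equation}\label{den}
D_I=-\sigma_j\,\omega'(k_j)\,p_C+O(\e^2\Lambda)\,,
\end{equation}
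which is exactly of order $\e$ by (b).

Let $n>2$. The lines (\ref{den}) that belong to the wave $j$ lie on a chain of $\nu=1$ vertices ending at that external wave. Cut the diagram at all such lines. It falls into a central part and some segments, with one segment on the outer side of each cut.

The long waves of a segment form a nonempty neutral set $C$. A segment with one vertex equals $k_jU_C+O(\e^2\Lambda)$ by \Eq{vC}. A segment with more vertices is $O(\e^2)$ by \Eq{vA}. In either case the segment divided by its denominator is $O(1)$.

In the central part all denominators are of order one, and the values $\sigma_C$ of the vertices add up to $c$. By Eqs.~(\ref{vA}) and (\ref{vB}), the product of these vertices is bounded by $\e^{\sum|\sigma_C|}$, times at most one logarithm for each vertex with $|\sigma_C|\ge2$. If $\sum|\sigma_C|=|c|$, there are at most $\lfloor|c|/2\rfloor$ such vertices. If $\sum|\sigma_C|>|c|$, the extra power of $\e$ absorbs all the logarithms. The number of diagrams is finite. Restoring the factor $\e^m$, we obtain \Eq{R1}.

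For $c=0$, a central part that contains any long wave is $O(\e)$ by \Eq{vA}. The central parts without long waves sum to $\W_n+O(\e)$. Up to an error $O(\e\Lambda)$, all long waves thus enter through vertices $k_jU_C$ on the external lines.

Suppose that the sets $C_1,\dots,C_l$ are attached to the wave $j$. Sum over their orderings $\pi$ with the identity
\[
\sum_\pi\frac1{x_{\pi1}(x_{\pi1}+x_{\pi2})\cdots(x_{\pi1}+\dots+x_{\pi l})}=\frac1{x_1\cdots x_l}\,,
\]
which follows by induction on $l$ \cite{Weinberg}. By \Eq{den} the result is
\[
\prod_{i=1}^l\Big[-\frac{\sigma_jk_j}{\omega'(k_j)}\,\frac{U_{C_i}}{p_{C_i}}\Big]\,.
\]
Each set can be attached to any short wave, independently of the other sets. Summing over these choices replaces $\sigma_jk_j/\omega'(k_j)$ by $\beta$ and gives \Eq{R2}.

For $n=2$ the whole diagram is a chain, with one more segment than it has small denominators. It is therefore $O(\e)$, unless it consists of the single vertex $kU_S+O(\e)$. Equation~(\ref{US}) now gives \Eq{R3}. Since $\LL$ is slow, \Eq{R1} holds in this case too.

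The sum over partitions in \Eq{R2} exponentiates. Returning to long waves of unit amplitude, we have
\begin{equation}\label{phase}
\W_N=\W_n\,\big[e^{-i\beta\Phi}\big]_S+O(\e^{m+1}\Lambda)\,,\qquad \p_s\Phi=U\,.
\end{equation}
Each short wave acquires the phase $-k_j\Phi/\omega'(k_j)$ as it crosses the flow $U$. The stretching rate $\p_s^2\Phi$ is invariant under rotations, and at fixed slope it is $O(\e^2)$. The two integrations over a long wavelength remove this small factor. This is why a term of the order of the slopes is compatible with the symmetry.

\section*{VI.~Survival of the linear asymptote}

Here we evaluate the leading terms in the simplest cases and show that they are nonzero. All waves now have unit amplitude.

Consider first \Eq{R3} for four long waves $(q_1,q_2|q_3,q_4)$. The quartic part of \Eq{ham} gives
\begin{align}\label{T}
T={}&4\Big[G_2(0)+G_2(q_1+q_2)+G_2(q_1-q_3)+G_2(q_1-q_4)-\sum_jG_2(q_j)\Big]\nonumber\\
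&+\sum_{a=1,2}\ \sum_{b=3,4}q_aq_b\big[G_1(q_a)+G_1(q_b)-G_1(q_1+q_2)-G_1(q_a-q_{7-b})\big]\,.
\end{align}
By \Eq{small}, neglecting $p_S=O(\e^2\Lambda)$ changes $\LL_S$ by $O(\e^5\Lambda)$. At $p_S=0$, \Eq{rec} gives $w_{S\setminus\{j\}}=-\sigma_jT/\Omega_S$. Expanding the square root in \Eq{arc}, we find
\begin{equation}\label{L4}
\LL_S=-\frac12\Big[q_1q_2q_3q_4+T\,\frac{q_1^2+q_2^2-q_3^2-q_4^2}{\omega_1+\omega_2-\omega_3-\omega_4}\Big]+O(\e^5\Lambda)\,.
\end{equation}
As a check, the bracket vanishes in the local induction approximation, where $\omega=\Lambda q^2$, $T=-\Lambda q_1q_2q_3q_4$, and the length is conserved.

Take the long waves $(3\e,-\e|\e,\e)$ and any short wave $k\ne0$ with $\omega(k)\omega'(k)\ne0$. Shift $q_4$ by $O(\e^2\Lambda)$ to obtain an exact resonance. Equations~(\ref{small}) and (\ref{T}) give
\[
T\simeq\e^4\big(3\Lambda+\tfrac34+4\ln2-\tfrac{27}4\ln3\big)\,,\qquad \Omega_S\simeq\e^2(8\Lambda-9\ln3)\,,
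\]
with relative errors $O(\e\Lambda)$. Therefore
\begin{equation}\label{W6}
\W_6=\frac{k\,\omega'(k)}2\;\frac{6+32\ln2-27\ln3}{8\Lambda-9\ln3}\;\e^4+O(\e^5\Lambda)\,.
\end{equation}
The numerator of the second fraction equals $-1.48\ldots$, so $\W_6\ne0$ for small $\e$.

Consider next \Eq{R2} for an incoming long wave $q$ and an outgoing long wave $q'$. The bilinear part of $(\Delta\bm r\times\bm r'(z+y))_3$ is
\[
\tfrac12\big[(q+q')e^{i(q-q')y}-qe^{iqy}-q'e^{-iq'y}\big]\,.
\]
Equations~(\ref{eom}), (\ref{arc}) and (\ref{U}) then give
\begin{equation}\label{U2}
U_S=qG_1(q)+q'G_1(q')-(q+q')G_1(q-q')-\frac{qq'}2\,\frac{\omega(q)-\omega(q')}{q-q'}\,.
\end{equation}
When \Eq{small} is substituted, both $G_1(0)$ and $a_*$ cancel, so the leading term is the same for every core. For $q=2\e$ and $q'=\e$ it equals $3\e^3$, and
\begin{equation}\label{double}
\W_{n+2}=-3\,\e^2\beta\,\W_n+O(\e^3\Lambda)\,.
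\end{equation}
For $\omega\propto k^2$ one would have $\beta=0$. The effect is thus invisible at the leading order in the inverse logarithm of the core size.

It remains to find, for every even $n\ge6$, a resonant set of $n$ waves that satisfies (a) and has $\beta\,\W_n\ne0$. We use induction, starting from the sextet in \Eq{W6} with a small but fixed $\e$. All six of its waves now count as short. By \Eq{small}, its $\beta$ equals $[1+o(1)]\ln3/(2\Lambda^2)$, which is nonzero.

Condition (a) is the same for a set and its complement, so consider sets $I$ without the outgoing partner of $k$. If $I$ consists of $k$ and a set $C$ of one to three other waves, then $|p_C|\ge\e/2$ and $|\Omega_I|-|\omega(p_I)|\simeq\pm\omega'(k)p_C\ne0$. If $I$ does not contain $k$, then $p_I\ne0$, and the pair $(|\Omega_I|,\omega(p_I))/\e^2\Lambda$ is close to one of
\[
(10,4),\ (2,4),\ (8,4),\ (0,4),\ (1,9),\ (7,1),\ (9,1),\ (8,0)\,.
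\]
So (a) holds for the sextet.

Given a suitable set of $n$ waves, add the pair $(2\e|\e)$ with a new and much smaller $\e$. Since $\beta\ne0$ and $\sum p_j=0$, two of the old waves have different group velocities. By the implicit function theorem, shifting these two by $O(\e)$ restores the resonance. Equation~(\ref{double}) gives $\W_{n+2}\ne0$, and the new value of $\beta$ differs from the old one by $o(1)$.

Condition (a) is inherited by sets with between $2$ and $n-2$ old waves. For sets with one old wave it follows from $\omega'p_C\ne0$, as before. For the new pair alone, $\Omega_I\simeq3\,\omega(p_I)$. The remaining sets are complements of these. This completes the induction, and \Eq{double} gives an amplitude of exact order $\e^2$ for every even $N\ge8$.

\section*{Conclusion}

Rotational symmetry fixes the linear terms of the bare KW vertices, \Eq{ward}. In resonant amplitudes of any order, the linear asymptote cancels whenever long and short waves exchange wave action, \Eq{R1}. In particular, adding further long waves cannot restore the coupling to the slope on which the LN mechanism rests. When no wave action is exchanged, the linear asymptote survives and is given by the stretching of the line, Eqs.~(\ref{R2}) and (\ref{R3}). As a by-product, no kernel $G$ in the class considered makes any $\W_N$ with even $N\ge6$ vanish identically.

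These statements concern tree amplitudes at generic wave numbers and at each fixed $N$. We have not shown that the bound (\ref{R1}) is attained for $c\ne0$. Nor have we proved convergence of the higher-order corrections to the kinetic equation, which also contain loops \cite{RF}. For such a proof, \Eq{phase} identifies a contribution that is not suppressed by the separation of scales, and shows that for a real long-wave field it is a pure phase.

\end{document}
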